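\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds for consecutive pattern avoiding in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m$ and every $n$, we find the largest number of permutations of length $n$ that can
avoid a non-monotone consecutive pattern of length $m$. The extremal patterns are
$3142$, $31425$, $415263,\dots$, and they give the optimal form of an upper bound of
Perarnau~\cite{p2013}. The same method shows that Elizalde's inequalities for the most and the
least avoided patterns~\cite{e2013}, proved for large $n$, hold for all $n$. We also prove a
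conjecture of Perarnau on overlaps and obtain a limit law for the growth rate of a random pattern.
\end{abstract}

\section{Introduction}

Write $\S_n$ for the set of permutations of length $n$, and $\st(x_1,\dots,x_k)$ for the
permutation in $\S_k$ that is ordered like the distinct reals $x_1,\dots,x_k$. An
\emph{occurrence} of a pattern $\sigma\in\S_m$ in $\pi\in\S_n$ is a string of adjacent entries
with $\st(\pi_{i+1},\dots,\pi_{i+m})=\sigma$. Let $\alpha_n(\sigma)$ count the permutations in
$\S_n$ with no occurrence of $\sigma$. The \emph{growth rate}
$$
\rho_\sigma=\lim_{n\to\infty}\left(\frac{\alpha_n(\sigma)}{n!}\right)^{1/n}
$$
exists by a result of Elizalde~\cite{e2006}. Two patterns are \emph{symmetric} if one can be
turned into the other by reversals and complementations, operations that preserve $\alpha_n$.
The patterns $(12\dots m)$ and $(m\dots21)$ are the \emph{monotone} ones. We say that $\sigma$ has
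an \emph{overlap at $k$}, where $1\le k<m$, if its first $k$ entries are ordered like its last $k$
entries. It is \emph{non-overlapping} if this only happens for $k=1$.

Elizalde and Noy~\cite{en2003} conjectured that the monotone patterns are the most avoided ones
(the \emph{CMP conjecture}). Nakamura~\cite{n2011}, who formulates his extremal conjectures for
all $n$, proposed $\mu=(1,2,\dots,m-2,m,m-1)$ as the least avoided one. Using the cluster method,
Elizalde~\cite{e2013} proved that for each $\sigma\in\S_m$ there is an $n_0$ such that
\begin{equation}\label{eq:elizalde}
\alpha_n(\mu)\le\alpha_n(\sigma)\le\alpha_n(12\dots m)\qquad\text{for } n\ge n_0\;.
\end{equation}
Perarnau~\cite{p2013} obtained a quantitative version of the CMP conjecture from Suen's
inequality: every non-monotone $\sigma\in\S_m$ satisfies
\begin{equation}\label{eq:perarnau}
\rho_\sigma\le1-\frac1{m!}+O\left(\frac1{m^2\,m!}\right).
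\end{equation}
His proof gives the constant $14$ in the error term, and the estimates of~\cite{e2013} give
$3+o(1)$. Growth rates have been computed numerically for $m=4$ and $m=5$
(see~\cite{bcg2018}), but to our knowledge the extremal pattern for~\eqref{eq:perarnau} has not
been determined in general.

Our main result determines it, both for the growth rate and for each single $n$. Let
$\tau\in\S_m$ be the pattern defined by
$$
\tau_2<\tau_4<\tau_6<\dots<\tau_1<\tau_3<\tau_5<\cdots,
$$
that is, $\tau=(t+1,1,t+2,2,\dots)$ with $t=\lfloor m/2\rfloor$. We assume $m\ge4$ throughout.
For $m=3$ all non-monotone patterns are symmetric, and they are compared with $123$
in~\cite{en2003}.

\begin{theorem}\label{thm:UB}
For any non-monotone $\sigma\in\S_m$ and any $n$,
$$
\alpha_n(\sigma)\le\alpha_n(\tau)\;.
$$
If $\sigma$ is not symmetric to $\tau$, then the inequality is strict for all $n\ge2m-1$, and
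$\rho_\sigma<\rho_\tau$. Moreover,
$$
\rho_\tau=1-\frac1{m!}+\frac2{(m+2)!}+O\left(\frac1{(m+4)!}\right).
$$
\end{theorem}

The proof compares generating functions coefficient by coefficient, which is why $n$ need not be
large. The same tool removes $n_0$ from both sides of~\eqref{eq:elizalde}.

\begin{theorem}\label{thm:CMP}
For any non-monotone $\sigma\in\S_m$ and any $n>m$, we have
$\alpha_n(\sigma)<\alpha_n(12\dots m)$.
\end{theorem}

\begin{theorem}\label{thm:LB}
For any $\sigma\in\S_m$ and any $n$, we have $\alpha_n(\sigma)\ge\alpha_n(\mu)$. Equality holds
for all $n$ if $\sigma$ is non-overlapping and $\{\sigma_1,\sigma_m\}$ is $\{1,m-1\}$ or
$\{2,m\}$. Otherwise the inequality is strict for all $n\ge2m-1$.
\end{theorem}

We then turn to typical patterns. Perarnau~\cite{p2013} showed that the proportion of patterns
with an overlap at $k$ is $1/k!$ when $2k\le m$, and conjectured that it never exceeds $1/k!$
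(see~\cite{em2018,gs2023} for related estimates). We prove this in a stronger form.

\begin{theorem}\label{thm:overlap}
A pattern in $\S_m$ with an overlap at $k$ is determined by its last $m-k$ entries. In
particular, there are at most $m!/k!$ such patterns.
\end{theorem}

Let $\rho_*$ be the largest real root of $x^{m-1}(1-x)=1/m!$, so that
$$
\rho_*=1-\frac1{m!}-\frac{m-1}{(m!)^2}+O\left(\frac{m^2}{(m!)^3}\right).
$$
The results of~\cite{p2013} place most growth rates within $4^{m+o(m)}/(m!)^2$ of $\rho_*$. The
true distance is exponentially smaller than $1/(m!)^2$, with a random exponent.

\begin{theorem}\label{thm:whp}
Let $\sigma$ be a uniformly random element of $\S_m$. As $m\to\infty$,
$$
-\frac1m\log\Big((m!)^2(\rho_\sigma-\rho_*)\Big)
$$
converges in distribution to the random variable $Z$ defined in~\eqref{eq:Z}, which satisfies
$0<Z<\log4$ almost surely.
\end{theorem}

Section~\ref{sec:UB} develops the comparison method and proves Theorem~\ref{thm:UB}.
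Theorems~\ref{thm:CMP} and~\ref{thm:LB} are derived in Sections~\ref{sec:CMP} and~\ref{sec:LB},
and the last two theorems in Section~\ref{sec:whp}.

\section{The optimal upper bound on $\alpha_n(\sigma)$}\label{sec:UB}

Set $p=1/m!$ and $\lambda=20/19$. For the numerical estimates it is useful to note that
$\lambda<1.0527$, $\lambda^2<1.1081$, $\lambda^3<1.1664$ and $\lambda^4<1.2278$. For power series,
$\preceq$ denotes the coefficientwise order.

Fix $\sigma\in\S_m$ and let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$. For $i\ge0$ let
$A_i$ be the event $\st(X_{i+1},\dots,X_{i+m})=\sigma$. Then $a_n=\alpha_n(\sigma)/n!$ is the
probability that none of $A_0,\dots,A_{n-m}$ holds. Put $a_n=0$ for $n<0$ and
$P_\sigma(z)=\sum_{n\ge0}a_nz^n$. Since $a_{n+n'}\le a_na_{n'}$, Fekete's lemma gives
$a_n\ge\rho_\sigma^n$, and so
\begin{equation}\label{eq:blowup}
P_\sigma(z)\to\infty\qquad\text{as } z\uparrow1/\rho_\sigma\;.
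\end{equation}

Call $d\in\{1,\dots,m-1\}$ a \emph{shift} of $\sigma$ if $\sigma$ has an overlap at $m-d$. The
event $A_i\cap A_{i+d}$ is possible exactly when $d$ is a shift. For $1\le d\le m-1$ define
$$
E_d=A_0\cap\overline{A_1}\cap\dots\cap\overline{A_{d-1}}\cap A_d\;,\qquad
g_d=\Pr(E_d)=\frac{c_d}{(m+d)!}\;.
$$
Each $c_d$ is an integer, and $c_d\ge1$ when $d$ is the smallest shift. We will work with the
polynomials
$$
F=1-z+pz^m,\qquad G_\sigma=\sum_{d=1}^{m-1}g_dz^{m+d},\qquad
H_{\sigma,d}=\sum_{e=m}^{m+d-1}\Pr(E_d\cap A_e)z^{m+e},
$$
and $H_\sigma=\sum_dH_{\sigma,d}=\sum_{e=m}^{2m-2}h_ez^{m+e}$. Their coefficients satisfy
\begin{equation}\label{eq:crude}
\Pr(E_d\cap A_{d+r})\le\frac{g_d}{r!}\quad(1\le r\le m-1)\;,\qquad h_e\le p^2\;.
\end{equation}
The first bound holds because $A_{d+r}$ prescribes the order of $r$ variables on which $E_d$ does
not depend. The second holds because the $E_d$ are disjoint subsets of $A_0$, which is independent
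of $A_e$ for $e\ge m$.

The next lemma is a coefficientwise counterpart of the bounds on $1/P_\sigma(z)$ for real $z$
in~\cite[Section~2]{e2013}. Its proof is in the spirit of the recurrences of Guibas and
Odlyzko for words~\cite{go1981}, and part~(c) is the induction behind the one-sided Local
Lemma~\cite{ps2010} used in~\cite{p2013}.

\begin{lemma}\label{lem:rec}
Let $\sigma\in\S_m$.
\begin{enumerate}
\item[(a)] $P_\sigma\cdot(F-G_\sigma)\preceq1$.
\item[(b)] $P_\sigma\cdot(F-L)\succeq1$ whenever $L=\sum_{d\in D}(g_dz^{m+d}-H_{\sigma,d})$ with
$D\subseteq\{1,\dots,m-1\}$.
\item[(c)] $a_{n-1}\le\lambda a_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
All three claims are trivial for the coefficients of index $n<m$, so fix $n\ge m$. For
$0\le j\le n$ let $B_j=\bigcap_{j\le i\le n-m}\overline{A_i}$. This event depends only on
$X_{j+1},\dots,X_n$, it grows with $j$, and it has probability $a_{n-j}$. Therefore
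\begin{equation}\label{eq:rec}
[z^n]P_\sigma F=pa_{n-m}-(a_{n-1}-a_n)=\Pr(A_0\cap B_m)-\Pr(A_0\cap B_1)
=\sum_d\Pr(E_d\cap B_m)\;,
\end{equation}
where $1\le d\le\min(m-1,n-m)$. For each such $d$,
$$
\Pr(E_d\cap B_m)\le\Pr(E_d\cap B_{m+d})=g_da_{n-m-d}\;,
$$
which proves~(a).

On $B_{m+d}\setminus B_m$, the largest $e\le n-m$ for which $A_e$ holds satisfies
$m\le e\le m+d-1$, and $B_{m+e}$ holds as well. As $B_{m+e}$ is independent of $E_d\cap A_e$,
$$
\Pr(E_d\cap B_m)\ge g_da_{n-m-d}-\sum_{e=m}^{m+d-1}\Pr(E_d\cap A_e)\,a_{n-m-e}\;.
$$
Using this in~\eqref{eq:rec} for $d\in D$, and discarding the other terms, we get~(b).

Finally, \eqref{eq:rec} is nonnegative, so by induction
$a_n\ge a_{n-1}-pa_{n-m}\ge(1-p\lambda^{m-1})a_{n-1}$. Since
$p\lambda^{m-1}\le\lambda^3/24<1/20$, part~(c) follows.
\end{proof}

We call a polynomial $L$ as in~(b) a \emph{minorant} for $\sigma$. In particular,
$G_\sigma-H_\sigma$ is one. Comparing two patterns for all $n$ now reduces to a single numerical
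inequality. (A dominant first coefficient is also exploited by Roy Choudhury~\cite{rc2026} in
Penney's game for permutations.)

\begin{lemma}\label{lem:compare}
Let $\sigma,\nu\in\S_m$ and let $L$ be a minorant for $\nu$. Suppose that
$$
L-G_\sigma\succeq\kappa z^N-R\qquad\text{and}\qquad R(\lambda)<\kappa\lambda^N\;,
$$
where $R\succeq0$ is a polynomial divisible by $z^N$. Then $\alpha_n(\sigma)\le\alpha_n(\nu)$ for
all $n$, with strict inequality for $n\ge N$, and $\rho_\sigma<\rho_\nu$.
\end{lemma}
\begin{proof}
Let $Q=P_\sigma P_\nu=\sum q_nz^n$. Lemma~\ref{lem:rec} gives $P_\nu\succeq Q\cdot(F-G_\sigma)$
and $P_\sigma\preceq Q\cdot(F-L)$, so
$$
P_\nu-P_\sigma\succeq Q\cdot(L-G_\sigma)\succeq Q\cdot(\kappa z^N-R)\;.
$$
It also gives $zP_\sigma\preceq\lambda P_\sigma$, and hence $z^jQ\preceq\lambda^jQ$ for $j\ge0$.
With $\eps=\kappa-\lambda^{-N}R(\lambda)>0$ we obtain
$$
P_\nu-P_\sigma\succeq\eps z^NP_\sigma P_\nu\;.
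$$
Since $q_n>0$ for $n\ge0$, the claims on $\alpha_n$ follow. Evaluating at $0<z<1/\rho_\nu$ shows
that $P_\sigma(z)\le\eps^{-1}z^{-N}$ there, so $\rho_\sigma<\rho_\nu$ by~\eqref{eq:blowup}.
\end{proof}

Lemma~\ref{lem:rec} also locates every growth rate. Let
$\gamma_\sigma=G_\sigma(1)=\Pr\big(A_0\cap(A_1\cup\dots\cup A_{m-1})\big)$.

\begin{lemma}\label{lem:growth}
Uniformly for $\sigma\in\S_m$, we have $\rho_\sigma-\rho_*=(1+O(2^{-m}))\,\gamma_\sigma$.
\end{lemma}
\begin{proof}
On $[1,\lambda]$ the derivative $F'(z)=-1+z^{m-1}/(m-1)!$ is negative and equals
$-1+O(2^{-m})$. As $F(1)>0>F(\lambda)$, there is exactly one zero of $F$ in this interval, namely
$z_*=1/\rho_*$. By Lemma~\ref{lem:rec}(c), $z_\sigma=1/\rho_\sigma$ also lies in $[1,\lambda]$.
Divide (a) and (b) by $P_\sigma(z)$ and let $z\uparrow z_\sigma$. By~\eqref{eq:blowup},
$$
\max\{0,\,G_\sigma(z_\sigma)-H_\sigma(z_\sigma)\}\le F(z_\sigma)\le G_\sigma(z_\sigma)\;.
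$$
In particular $1\le z_\sigma\le z_*\le1+p\lambda^m$. Thus, up to factors $1+O(2^{-m})$, the numbers
$F(z_\sigma)$, $G_\sigma(z_\sigma)$ and $H_\sigma(z_\sigma)$ equal $\rho_\sigma-\rho_*$,
$\gamma_\sigma$ and $H_\sigma(1)$, respectively.

It remains to check that $H_\sigma(1)=O(2^{-m})\gamma_\sigma$. If all shifts are at least $m/3$,
then~\eqref{eq:crude} gives $H_\sigma(1)\le\gamma_\sigma\sum_{r\ge m/3}1/r!$. Otherwise, the
smallest shift $d$ gives $\gamma_\sigma\ge1/(m+d)!\ge p(2m)^{-m/3}$, while
$H_\sigma(1)\le mp^2$. Both cases yield the claim.
\end{proof}

Next we estimate the numbers $c_d$. The product formula below is known (see
e.g.~\cite{gs2023,rc2026}) and the inequality is due to Elizalde~\cite{e2013}. We include a short
proof.

\begin{lemma}\label{lem:two}
Let $\sigma$ have an overlap at $k=m-d$. Deleting the values of its first $k$ entries from
$\{1,\dots,m\}$ leaves $k+1$ possibly empty intervals. Let $u_0,\dots,u_k$ be their sizes, from
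bottom to top, and define $v_0,\dots,v_k$ in the same way from the last $k$ entries. Then
$$
c_d\le(m+d)!\,\Pr(A_0\cap A_d)=\prod_{j=0}^k\binom{u_j+v_j}{u_j}\le\binom{2d-1}{d}\;.
$$
For $k=1$ the product is $f(\sigma_1,\sigma_m)$, where
$f(a,b)=\binom{a+b-2}{a-1}\binom{2m-a-b}{m-a}$.
\end{lemma}
\begin{proof}
The $k$ entries shared by the two occurrences cut the line into $k+1$ \emph{gaps}. Gap $j$
receives a chain of $v_j$ entries from the first occurrence and a chain of $u_j$ entries from the
second, and these chains can be shuffled freely. This gives the formula.

The product counts the monotone lattice paths from $(0,0)$ to $(d,d)$ through all the points
$(u_0+\dots+u_j,v_0+\dots+v_j)$. One of these points, say $(x,y)$, is off the diagonal, since
otherwise $u_j=v_j$ for all $j$ and $\sigma_1=\sigma_{d+1}$. No path visits both $(x,y)$ and
$(y,x)$, so by reflection the product is at most $\frac12\binom{2d}{d}=\binom{2d-1}{d}$.
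\end{proof}

We measure the contribution of the shifts $d\ge3$ by
$\Delta_\sigma=(m+2)!\sum_{d=3}^{m-1}g_d\lambda^{d-2}$.

\begin{lemma}\label{lem:Delta}
For any $\sigma\in\S_m$ we have $\Delta_\sigma<1.86$. If $c_3=0$, then $\Delta_\sigma<0.7$ and
$\Delta_\sigma=O(m^{-2})$.
\end{lemma}
\begin{proof}
The term of index $d$ is at most $s_d=\binom{2d-1}{d}\lambda^{d-2}(m+2)!/(m+d)!$. For $m=4$ there
is only $s_3=10\lambda/7<1.51$. For $m=5$ there are $s_3=10\lambda/8<1.32$ and
$s_4=35\lambda^2/72<0.54$. For $m\ge6$ we have $s_3\le10\lambda/9<1.17$, $s_4=O(m^{-2})$ and
$$
\frac{s_{d+1}}{s_d}=\frac{(4d+2)\lambda}{(d+1)(m+d+1)}\le0.35\lambda<0.37\qquad(d\ge3)\;.
$$
Summing the geometric series gives the three bounds.
\end{proof}

The decisive shift is $d=2$. Let $\tau'\in\S_m$ be defined by
$\tau'_1<\tau'_3<\dots<\tau'_2<\tau'_4<\cdots$. For odd $m$ it is the reverse complement of
$\tau$. For even $m$ it is the example of an overlap at $m-2$ given in~\cite{p2013}.

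\begin{lemma}\label{lem:classify}
Let $\sigma\in\S_m$ be non-monotone. Then $1$ is not a shift. If $2$ is a shift, then the ascents
and descents of $\sigma$ alternate and no odd $d\le m-2$ is a shift. Moreover $c_2\le2$, with
equality if and only if $\sigma$ or its complement belongs to $\{\tau,\tau'\}$.
\end{lemma}
\begin{proof}
A shift $d\le m-2$ is a period of the word of ascents and descents of $\sigma$, which has length
$m-1$ and is not constant. This implies the first two assertions.

Suppose that $c_2\ge2$, and let $\pi\in\S_{m+2}$ begin and end with an occurrence of $\sigma$. For
$i\le m-2$, both $\pi_i<\pi_{i+2}$ and $\pi_{i+2}<\pi_{i+4}$ are equivalent to
$\sigma_i<\sigma_{i+2}$. Hence $\pi$ is monotone on each parity class of positions. Both classes
meet the shared positions $3,\dots,m$. By Lemma~\ref{lem:two}, some gap contains both an entry
$\pi_i$ with $i\le2$ and an entry $\pi_j$ with $j>m$. No shared entry lies between them, so $i$
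and $j$ have different parities. After complementing, we may assume that the class of $i$ is
increasing.

Suppose that the class of $j$ is decreasing. Then the gap lies below all the shared entries, and
each of the other two unshared entries exceeds a shared one. So $\pi_i$ and $\pi_j$ are the minima
of their occurrences, that is, $\sigma_i=\sigma_{j-2}=1$. This is impossible by parity.

Thus both classes increase, and the gap lies above all the shared entries in the class of $j$. It
follows that in $\sigma$ the class of $j$ lies entirely below the class of $i$, so
$\sigma\in\{\tau,\tau'\}$. Conversely, for these two patterns the gap between the classes receives
one entry from each occurrence, and the other two unshared entries go to the bottom and top gaps.
Hence $c_2=2$.
\end{proof}

The last ingredient is a bound on the error term of $\tau$. Put
$\eta=(m+2)!\,\lambda^{-m-2}H_\tau(\lambda)$.

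\begin{lemma}\label{lem:error}
For the pattern $\tau$ the following hold.
\begin{enumerate}
\item[(a)] If $m=2t$, then $c_{m-1}=\binom{m-1}{t}^2$ and
$H_\tau(\lambda)\le0.73\,g_{m-1}\lambda^{2m-1}$.
\item[(b)] We have $\eta<1$ if $m=4$, and $\eta<0.1$ if $m\ge5$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:classify}, every shift of $\tau$ is even or equal to $m-1$. Recall that
$\Pr(E_d\cap A_e)$ vanishes unless $d$ and $e-d$ are shifts.

(a) The odd number $m-1$ is not a sum of two shifts, so $E_{m-1}=A_0\cap A_{m-1}$ and
$c_{m-1}=f(t+1,t)=\binom{m-1}{t}^2$.

We first bound the terms of $H_\tau$ in which $d$ or $e-d$ equals $m-1$. Let $r$ be a shift, and
condition on $X_1,\dots,X_{2m-1}$. This reveals the first entry $y=X_{m+r}$ of the window of
$A_{m-1+r}$. For that event to hold, a specified $\lceil r/2\rceil$ of the $r$ new variables must
be increasing and below $y$, and the others increasing and above $y$. Hence
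$$
\Pr(A_0\cap A_{m-1}\cap A_{m-1+r})\le w_r\,g_{m-1}\;,\qquad
w_r=\max_{0\le y\le1}\frac{y^{\lceil r/2\rceil}(1-y)^{\lfloor r/2\rfloor}}
{\lceil r/2\rceil!\,\lfloor r/2\rfloor!}\;.
$$
The same bound holds for $\Pr(A_0\cap A_r\cap A_{m-1+r})$, since $\tau$ is its own reverse
complement. Note that $w_{2s}=4^{-s}/(s!)^2$, $w_3=2/27$ and $w_r\le1/r!$.

Now let $d$ and $e-d$ be even, so that $m\le e\le2m-4$. On $E_d\cap A_e$ both parity classes of
$X_1,\dots,X_{m+e}$ increase. The first $t$ entries in even positions are then the $t$ smallest of
all, and the last $t$ entries in odd positions are the $t$ largest. The order is determined by a
shuffle of the two remaining chains of length $e/2$. As the $E_d$ are disjoint, these terms
contribute at most $\binom{e}{e/2}/(m+e)!$ to $h_e$. Altogether,
$$
\frac{H_\tau(\lambda)}{g_{m-1}\lambda^{2m-1}}\le
2\sum_{s=1}^{t-1}\frac{(\lambda^2/4)^s}{(s!)^2}+w_{m-1}\lambda^{m-1}
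+\sum_{\substack{m\le e\le2m-4\\ e\text{ even}}}
\frac{\binom{e}{e/2}\lambda^{e-m+1}(2m-1)!}{\binom{m-1}{t}^2(m+e)!}\;.
$$
For $m=4$ this is $\lambda^2/2+2\lambda^3/27+\lambda/12<0.729$. For $m\ge6$ the first part is less
than $0.6$ and the second is at most $\lambda^5/120<0.02$. The last sum starts with
$\lambda/\big(m\binom{m-1}{t}\big)\le\lambda/60$, and the ratio of successive terms is at most
$4\lambda^2/(13\cdot14)$, so it is less than $0.02$.

(b) Part (a) gives $\eta\le0.73\cdot9\lambda/7<0.99$ for $m=4$, and
$\eta\le0.73\cdot100\lambda^3/990<0.09$ for $m=6$. For $m\ge8$, \eqref{eq:crude} gives
$\eta\le(m-1)(m+1)(m+2)\lambda^{2m-4}/m!$, which is decreasing in $m$ and less than $0.03$ at
$m=8$.

Finally, let $m=2t+1\ge5$. All shifts are even, so $h_e=0$ unless $e=2s$ with $s\ge3$. On
$E_d\cap A_e$, successive occurrences share an odd position, and therefore
$$
X_2<X_4<\dots<X_{2t}<X_1<X_3<\dots<X_{m+e}\qquad\text{and}\qquad
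X_{e+2}<X_{e+4}<\dots<X_{e+2t}\;.
$$
These chains are disjoint, do not depend on $d$, and have lengths $m+s$ and $t\ge2$. Thus
$h_{2s}\le1/(2\,(m+s)!)$ and
$$
\eta\le\frac12\sum_{s\ge3}\frac{(m+2)!\,\lambda^{2s-2}}{(m+s)!}
\le\frac{\lambda^4/16}{1-\lambda^2/9}<0.09\;.
$$
This covers all the cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Let $\sigma$ be non-monotone and not symmetric to $\tau$. We apply Lemma~\ref{lem:compare} with
$\nu=\tau$ and $L=G_\tau-H_\tau$. Here $c_d$ and $g_d$ refer to $\sigma$ unless another pattern is
indicated. Note that $c_1=c_1(\tau)=0$, that $c_2(\tau)=2$, and that $z^{2m}$ divides $H_\tau$.

\emph{Case 1: $c_2\le1$ and $m\ge5$.} Take $N=m+2$, $\kappa=(2-c_2)/(m+2)!$ and
$R=H_\tau+\sum_{d\ge3}g_dz^{m+d}$. The condition $R(\lambda)<\kappa\lambda^N$ reads
$$
\eta+\Delta_\sigma<2-c_2\;.
$$
If $c_2=0$, the left side is less than $0.1+1.86$ by Lemmas~\ref{lem:Delta} and~\ref{lem:error}.
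If $c_2=1$, then $c_3=0$ by Lemma~\ref{lem:classify}, and the left side is less than $0.1+0.7$.

\emph{Case 2: $c_2\le1$ and $m=4$.} Keep the same $N$ and $\kappa$. We have
$$
G_\tau-G_\sigma=(2-c_2)\frac{z^6}{6!}+(9-c_3)\frac{z^7}{7!}\;.
$$
The value $f(\sigma_1,\sigma_4)$ is $10$ if $\{\sigma_1,\sigma_4\}$ is $\{1,2\}$ or $\{3,4\}$, and
at most $9$ otherwise. If $c_2=0$, take $R=H_\tau+z^7/7!$, and the condition is
$\eta+\lambda/7<2$. If $c_2=1$, then $\sigma$ alternates, so one of its ends is larger than its
neighbor and the other is smaller. This excludes $\{1,2\}$ and $\{3,4\}$, and so $c_3\le9$. We
take $R=H_\tau$, and the condition is $\eta<1$. Both conditions hold by Lemma~\ref{lem:error}.

\emph{Case 3: $c_2=2$.} By Lemma~\ref{lem:classify}, $m$ is even and we may assume that
$\sigma=\tau'$. Exchanging $X_{2j-1}$ and $X_{2j}$ for all $j$ turns the event $A_i$ for $\tau$
into the event $A_i$ for $\tau'$, for every even $i$. Neither pattern has an odd shift below $m-1$,
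so $g_d(\tau')=g_d(\tau)$ for all $d\le m-2$. On the other hand, $c_{m-1}(\tau')\le f(1,m)=1$ and
$c_{m-1}(\tau)\ge9$. We can therefore take $N=2m-1$, $\kappa=\frac89g_{m-1}(\tau)$ and $R=H_\tau$.
The condition holds by Lemma~\ref{lem:error}(a), since $0.73<8/9$.

In every case $N\le2m-1$, and the inequalities follow. For $m\ge5$ we have $c_3(\tau)=0$, so
Lemma~\ref{lem:Delta} gives $\gamma_\tau=2/(m+2)!+O(1/(m+4)!)$. The expansion of $\rho_\tau$ now
follows from Lemma~\ref{lem:growth}.
\end{proof}

\section{A proof of the CMP conjecture for every $n$}\label{sec:CMP}

The proofs in~\cite{e2013,p2013} rely on the exact generating function of the monotone pattern,
and Perarnau asked for a direct lower bound for this pattern. Lemma~\ref{lem:rec} supplies one.

\begin{proof}[Proof of Theorem~\ref{thm:CMP}]
For $\nu=(12\dots m)$, the events $E_1$ and $E_1\cap A_m$ say that the first $m+1$, respectively
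$2m$, variables increase. Taking $D=\{1\}$ gives the minorant
$$
L=\frac{z^{m+1}}{(m+1)!}-\frac{z^{2m}}{(2m)!}\;.
$$
Apply Lemma~\ref{lem:compare} with $N=m+1$, $\kappa=1/(m+1)!$ and $R=G_\sigma+z^{2m}/(2m)!$. By
Lemmas~\ref{lem:Delta} and~\ref{lem:classify},
$$
\frac{R(\lambda)}{\kappa\lambda^N}
=\frac{\lambda\,(c_2+\Delta_\sigma)}{m+2}+\frac{\lambda^{m-1}(m+1)!}{(2m)!}
\le\frac{3.86\,\lambda}{6}+\frac{\lambda^3}{336}<1\;,
$$
as required.
\end{proof}

The range $n>m$ is best possible, because $\alpha_n(\sigma)$ does not depend on $\sigma\in\S_m$
when $n\le m$.

\section{The optimal lower bound on $\alpha_n(\sigma)$}\label{sec:LB}

For the cases of equality we use a theorem of Dotsenko and Khoroshkin~\cite{dk2013} and of Duane
and Remmel~\cite{dr2011}: if $\sigma\in\S_m$ is non-overlapping, then $\alpha_n(\sigma)$ depends
only on $n$, $m$, $\sigma_1$ and $\sigma_m$. The other non-overlapping patterns are handled
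through the function $f$, as in~\cite{e2013}.

\begin{lemma}\label{lem:f}
If $\sigma\in\S_m$ is non-overlapping and $\{\sigma_1,\sigma_m\}$ is neither $\{1,m-1\}$ nor
$\{2,m\}$, then $c_{m-1}\ge2m$.
\end{lemma}
\begin{proof}
By reversal we may assume that $a=\sigma_1<b=\sigma_m$. We have $c_{m-1}=f(a,b)$. The case
$(a,b)=(1,m)$ would give an overlap at $2$. If $a=1$ and $b\le m-2$, or if $a\ge3$ and $b=m$, then
$f(a,b)\ge\binom{m+1}{2}\ge2m$. Otherwise $2\le a<b\le m-1$ and $f(a,b)\ge(a+b-2)(2m-a-b)$. These
two factors are at least $3$ and add up to $2m-2$, so $f(a,b)\ge3(2m-5)\ge2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
The pattern $\mu$ is non-overlapping, so the cases of equality follow from the theorem just quoted
and from symmetry. Also, $f(1,m-1)=m$ gives $G_\mu=mz^{2m-1}/(2m-1)!$.

Let $\sigma$ be any other pattern and let $d$ be its smallest shift, so that $c_d\ge1$. We use the
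minorant $g_dz^{m+d}-H_{\sigma,d}$ for $\sigma$, and apply Lemma~\ref{lem:compare} with $N=m+d$,
$\kappa=g_d$ and $R=H_{\sigma,d}+G_\mu$. We have to show that
\begin{equation}\label{eq:LB}
\sum_r\Pr(A_{d+r}\mid E_d)\,\lambda^r+\frac{m\,\lambda^{m-1-d}(m+d)!}{c_d\,(2m-1)!}<1\;,
\end{equation}
where $r$ runs over the shifts with $r\ge m-d$.

If $d\le m-2$, the last term is at most $m\lambda/(2m-1)\le4\lambda/7<0.61$. If $d=m-1$, it is at
most $1/2$ by Lemma~\ref{lem:f}.

In the sum we have $r\ge\max(d,m-d)$, so $r\ge3$ unless $m=4$ and $d=2$. Outside that case,
\eqref{eq:crude} bounds the sum by $\sum_{r\ge3}\lambda^r/r!<0.26$. If $m=4$ and $d=2$, then
$\sigma$ alternates, and so it is symmetric to one of $3142$, $1324$, $1423$, $2143$. For the first
two, which are $\tau$ and $\tau'$, at most $\binom42=6$ orders of $X_1,\dots,X_8$ satisfy
$A_0\cap A_2\cap A_4$. This follows from the shuffle count in Lemma~\ref{lem:error}(a) and the
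exchange in Case~3 above. For each of the last two there is a single order:
$$
X_1<X_3<X_5<X_7<X_8<X_6<X_4<X_2\;,\qquad X_2<X_1<X_4<X_3<X_6<X_5<X_8<X_7\;.
$$
Hence $\Pr(A_4\mid E_2)\le6\cdot6!/8!=3/28$, and the sum is at most
$3\lambda^2/28+\lambda^3/6<0.32$.

The left side of~\eqref{eq:LB} is thus always less than $0.93$. Since $N\le2m-1$, the theorem
follows.
\end{proof}

\section{The typical behavior of $\rho_\sigma$}\label{sec:whp}

By Lemma~\ref{lem:growth}, the growth rate of a pattern is governed by its overlaps. We start by
showing that large overlaps are rare.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $d=m-k$. There are $m!/k!$ choices for the last $d$ entries, so it suffices to prove the first
assertion. If $k\le d$, these entries determine both the set of values and the relative order of
the first $k$ entries. So assume that $m>2d$, and suppose that $\sigma\ne\sigma'$ both have an
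overlap at $k$ and have the same last $d$ entries.

For $\ell\ge0$ define the \emph{window} $W_\ell=\{1-\ell d,\dots,m-\ell d\}$, and let the
\emph{block} $T_\ell$ consist of its $d$ largest elements. The blocks partition the integers
$i\le m$. Thanks to the overlap, we can extend $\sigma$ to the left, $d$ terms at a time, to a
sequence of distinct reals $(x_i)_{i\le m}$ that has pattern $\sigma$ on every window. Extend
$\sigma'$ to $(x'_i)_{i\le m}$ in the same way.

Each of these sequences is monotone on every residue class modulo $d$. Indeed, if $i\in T_\ell$,
then the pair $(i-d,i)$ lies in $W_\ell$, and the pair $(i-2d,i-d)$ occupies the same places in
$W_{\ell+1}$.

Write $i\lhd j$ if $x_i<x_j$ and $x'_i>x'_j$. This is a strict partial order. An index
$j\in T_\ell$ has the same rank within $W_\ell$ for $x$ as for $x'$. Consequently,
\begin{enumerate}
\item[(i)] two indices in the same block are incomparable;
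\item[(ii)] each $j\in T_\ell$ satisfies
$|\{i\in W_\ell:\,i\lhd j\}|=|\{i\in W_\ell:\,j\lhd i\}|$.
\end{enumerate}

Since $\sigma\ne\sigma'$, there is a pair $i_0\lhd j_0$ in $W_0$. Starting from it, we repeat the
following step on a pair $i\lhd j$ that lies in a common window. Let $T_\ell$ be the block
containing $\max(i,j)$, so that $i,j\in W_\ell$. If $j>i$, then (ii) provides $j'\in W_\ell$ with
$j\lhd j'$. By (i) we have $j'<j$, and we replace $j$ by $j'$. If $i>j$, we likewise replace $i$
by some $i'\in W_\ell$ with $i'\lhd i$ and $i'<i$. The new pair is again related by $\lhd$, and it
lies in $W_\ell$.

The maximum of the pair drops at each step, so each index is replaced infinitely often. Two of the
values of the first index, say $i_2<i_1$, are congruent modulo $d$, and they satisfy
$i_2\lhd i_1$. On their class, then, $x$ increases and $x'$ decreases. So $i\lhd i_1$ for every
$i<i_1$ in that class. In the same way, the second index takes a value $j_1$ such that
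$j_1\lhd j$ for every $j<j_1$ in the class of $j_1$. By construction and transitivity,
$i_1\lhd j_1$. A block to the left of both $i_1$ and $j_1$ meets both classes, so it contains two
indices with $i\lhd i_1\lhd j_1\lhd j$. This contradicts~(i).
\end{proof}

We now define the limit in Theorem~\ref{thm:whp}. Let $U_1,V_1,U_2,V_2,\dots$ be independent and
uniform on $[0,1]$, and let
$$
K=\{k\ge1:\ \st(U_1,\dots,U_k)=\st(V_k,\dots,V_1)\}\;.
$$
This set contains $1$, and it is almost surely finite because $\Pr(k\in K)=1/k!$. For a given $k$,
let $\bar u_0,\dots,\bar u_k$ be the lengths, from left to right, of the intervals into which
$U_1,\dots,U_k$ cut $[0,1]$. Define $\bar v_0,\dots,\bar v_k$ from $V_1,\dots,V_k$ in the same way,
and set
\begin{equation}\label{eq:Z}
Z_k=\sum_{j=0}^k\left(\bar u_j\log\frac{2\bar u_j}{\bar u_j+\bar v_j}
+\bar v_j\log\frac{2\bar v_j}{\bar u_j+\bar v_j}\right),\qquad Z=\min_{k\in K}Z_k\;.
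\end{equation}
By the strict convexity of $x\log x$, a summand is positive whenever $\bar u_j\ne\bar v_j$. Almost
surely this is the case, and each logarithm is less than $\log2$. Hence $0<Z<\log4$ almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:whp}]
We realize the random patterns of all lengths on one space, by setting
$$
\sigma=\st(U_1,\dots,U_{\lceil m/2\rceil},V_{\lfloor m/2\rfloor},\dots,V_1)\;,
$$
and prove almost sure convergence. For $k\le m/2$, the pattern $\sigma$ has an overlap at $k$ if
and only if $k\in K$. By Theorem~\ref{thm:overlap}, it has a larger overlap with probability at
most $\sum_{k>m/2}1/k!$, which is summable in $m$. By the Borel--Cantelli lemma, almost surely the
set of overlaps of $\sigma$ equals $K$ for all large $m$. By the law of large numbers, almost
surely $\sigma_i/m\to U_i$ and $\sigma_{m+1-i}/m\to V_i$ for every fixed $i$.

Fix an outcome with these properties and let $k\in K$. The numbers in Lemma~\ref{lem:two} satisfy
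$u_j/m\to\bar u_j$ and $v_j/m\to\bar v_j$. Since $\sum\bar u_j=\sum\bar v_j=1$ and
$(m!)^2/(2m-k)!=4^{-m+o(m)}$, Stirling's formula gives
$$
(m!)^2\Pr(A_0\cap A_{m-k})=\frac{(m!)^2}{(2m-k)!}\prod_{j=0}^k\binom{u_j+v_j}{u_j}
=\exp\big(-mZ_k+o(m)\big)\;,
$$
where the probability refers to the variables $X_i$, with $\sigma$ fixed. The number
$\gamma_\sigma$ lies between the maximum and the sum of these $|K|$ probabilities. Thus
$(m!)^2\gamma_\sigma=\exp(-mZ+o(m))$, and Lemma~\ref{lem:growth} completes the proof.
\end{proof}

\end{document}
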